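\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\no}{\noindent}
\newcommand{\la}{\lambda}

\begin{document}
\title{Non--autonomous basins of attraction of a pair of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We study basins of sequences of automorphisms of $\C^k$ that need not contract a common neighbourhood of the origin. In the first part, we show that a bounded sequence and all its small perturbations have basins biholomorphic to $\C^k$ if and only if the central exponent of the linear parts is negative. This extends, and relies on, the theorem of Bera and Verma. It follows that a pattern of switching between two attracting automorphisms yields $\C^k$ for every pair exactly when the switches have density zero. For a fixed pair, every pattern yields $\C^k$ if the joint spectral radius $\rho$ of the linear parts is less than $1$. In the second part, we show that this threshold is sharp in a strong sense. For $k\ge 3$, $\rho\ge 1$, and for $k=2$, $\rho>1$, we construct a single pair of attracting automorphisms, one linear and one quadratic, whose basins include every pseudoconvex Runge open set containing the origin.
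\end{abstract}
\maketitle

\section{Introduction}

\no Let $\{F_n\}_{n\ge1}$ be a sequence of holomorphic automorphisms of $\C^k$, $k\ge 2$, that fix the origin, and write $F(n)=F_n\circ\cdots\circ F_1$. Its basin of attraction is
\[
\Omega_{\{F_n\}}=\{z\in\C^k: F(n)(z)\to 0\text{ as }n\to\infty\}.
\]
When all the $F_n$ are equal and the origin is attracting, this is a domain biholomorphic to $\C^k$ (see \cite{RR}). Bedford asked whether the same is true of every stable manifold of a compact hyperbolic set. Forn\ae ss--Stens\o nes \cite{FSt} reduced his question to the corresponding one for {\it uniformly attracting} sequences, that is, those for which there are constants $0<c_1<c_2<1$ with
\begin{equation}\label{uniform}
c_1\|z\|\le\|F_n(z)\|\le c_2\|z\|
\end{equation}
on the unit ball $B^k(0;1)$. The following question was put forward in \cite{Survey} as a first case to consider.

\medskip\no
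{\it Problem:} Suppose the origin is an attracting fixed point of two automorphisms $F,G$ of $\C^k$, and $f_n\in\{F,G\}$ for every $n$. Must $\Omega_{\{f_n\}}$ be biholomorphic to $\C^k$?

\medskip\no
Bera, Pal and Verma \cite[Theorem 1.1]{BPV} treated the case $k=2$, $F'(0)={\rm diag}(\alpha,\beta)$, $G'(0)={\rm diag}(\beta,\alpha)$. They grouped the sequence into blocks $F^{p(j)}\circ G^{q(j)}$, and gave a positive answer when one of the two exponents is bounded and a linear inequality between them holds. Later, Bera and Verma \cite{BV} proved that every uniformly attracting sequence has basin biholomorphic to $\C^k$. The {\it Short} $\C^k$'s of Forn\ae ss \cite{Short} show that the lower bound in (\ref{uniform}) cannot simply be dropped, though Boc Thaler \cite{BT} has recently relaxed it in $\C^2$.

\medskip\no
These results assume the upper bound in (\ref{uniform}). In the Problem it is the lower bound that is automatic, while the upper bound may fail, since $F$ and $G$ need not contract a common neighbourhood of the origin. This paper is about what happens without it.

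\medskip\no
Call $\{F_n\}$ {\it bounded} if the $F_n$ are uniformly bounded on $B^k(0;1)$ and the matrices $A_n=F_n'(0)$ have uniformly bounded inverses. For an integer $T\ge1$ let
\[
\chi_T=\limsup_{m\to\infty}\frac1{mT}\sum_{j=1}^m\log\|A_{jT}\cdots A_{(j-1)T+1}\|,\quad\text{and let}\quad\chi=\inf_{T\ge 1}\chi_T .
\]
The number $\chi$ is the discrete version of Vinograd's {\it central exponent} \cite{Vi}.

\begin{thm}\label{theorem 1}
For a bounded sequence $\{F_n\}$ of automorphisms of $\C^k$, $k\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\chi<0$.
\item[(ii)] There is $\ep>0$ such that $\Omega_{\{G_n\}}$ is a domain biholomorphic to $\C^k$ whenever the $G_n$ are automorphisms with $G_n(0)=0$ and $\|G_n-F_n\|<\ep$ on $B^k(0;1)$.
\item[(iii)] There is $\ep>0$ such that $\Omega_{\{G_n\}}$ is open for every such sequence $\{G_n\}$.
\end{enumerate}
\end{thm}

\no Condition (i) holds for uniformly attracting sequences, but it also allows arbitrarily long stretches of expansion. For a constant sequence, (i) $\Rightarrow$ (ii) is the perturbation theorem of Peters \cite{Pe}. We prove this implication by reducing it to \cite{BV} through a scalar rescaling; a reduction of this kind is also used in \cite{BT}. The converse is based on Millionshchikov's method of rotations \cite{Mi}.

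\medskip\no
To apply this to the Problem, let $A=F'(0)$, $B=G'(0)$, and recall the joint spectral radius of Rota--Strang \cite{RS},
\[
\rho(A,B)=\lim_{T\to\infty}\max\big\{\|M_T\cdots M_1\|^{1/T}: M_j\in\{A,B\}\big\}.
\]
A {\it pattern} is an infinite sequence in the two letters $F,G$. Let $s(n)$ be the number of changes of letter among its first $n$ terms.

\begin{thm}\label{theorem 2}
Consider pairs $F,G$ of automorphisms of $\C^k$, $k\ge2$, each with an attracting fixed point at the origin.
\begin{enumerate}
\item[(i)] If $\rho(A,B)<1$, the basin of every pattern is biholomorphic to $\C^k$.
\item[(ii)] For every pair there is $\delta>0$ such that the basin of every pattern with $\limsup s(n)/n<\delta$ is biholomorphic to $\C^k$.
\item[(iii)] The basin of a given pattern is biholomorphic to $\C^k$ for every pair if and only if $s(n)/n\to0$.
\end{enumerate}
\end{thm}

\no Part (i) covers the pairs of \cite{BPV} and is essentially contained in \cite{BV}. Parts (ii) and (iii) put no further condition on the linear parts. For blocks $F^{p(j)}\circ G^{q(j)}$ with $p(j),q(j)\ge1$, the condition in (iii) reads
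\[
\frac1m\sum_{j=1}^m\big(p(j)+q(j)\big)\to\infty .
\]

\medskip\no
Our main result concerns the remaining range $\rho(A,B)\ge1$. Linear examples show that the basin can then be a proper subspace, and Peters--Wold \cite{PW} have an example of a non--open basin of H\'enon maps. The real question is therefore which {\it open} sets can occur. Let $\Omega^\circ_{\{F_n\}}$ be the largest open set on which $F(n)\to0$ locally uniformly. By the maximum principle it is {\it polynomially convex}: it contains the polynomial hull of each of its compact subsets. Equivalently, it is pseudoconvex and Runge. We show that there is no other restriction, even for one fixed pair.

\begin{thm}\label{theorem 3}
Let $k\ge2$ and $\rho\ge1$. There are a linear automorphism $F$ and a quadratic polynomial automorphism $G$ of $\C^k$, each with an attracting fixed point at the origin and with $\rho(F'(0),G'(0))=\rho$, that have the following property. For every polynomially convex open set $\Omega\subset\C^k$ containing the origin, there is a sequence $f_n\in\{F,G\}$ such that
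\begin{enumerate}
\item[(i)] $\Omega^\circ_{\{f_n\}}=\Omega$, and
\item[(ii)] $\Omega_{\{f_n\}}=\Omega$, provided $(k,\rho)\neq(2,1)$.
\end{enumerate}
\end{thm}

\no These are equalities of sets. Thus the same two maps have among their basins the ball, the polydisk, disconnected sets, and every Runge {\it Short} $\C^k$ or Runge Fatou--Bieberbach domain containing the origin. Whether (ii) can be achieved when $(k,\rho)=(2,1)$ is left open.

\medskip\no
The closest earlier result is due to Wold \cite{Wo}: each Runge Fatou--Bieberbach domain is the basin of some sequence of automorphisms. There the automorphisms are chosen to suit the domain. Here they are fixed in advance, and all the work has to be done in smaller and smaller neighbourhoods of the origin. We show that compositions of $F$ and $G$ reproduce, at such scales, enough automorphisms for the methods of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR} to apply. The proof of Theorem \ref{theorem 3} does not use \cite{BV}.

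\medskip\no
Unless stated otherwise, norms are Euclidean. We write $\|f\|_K=\sup_K\|f\|$, and $e_1,\dots,e_k$ and $\pi_1,\dots,\pi_k$ for the standard basis and the coordinate projections.

\section{Proof of Theorem \ref{theorem 1} and Theorem \ref{theorem 2}}

\no We need the following result from \cite{BV}.

\begin{thm}[Bera--Verma]\label{BV theorem}
If a sequence of automorphisms of $\C^k$, $k\ge2$, satisfies {\rm(\ref{uniform})} on $B^k(0;1)$, then its basin of attraction at the origin is biholomorphic to $\C^k$.
\end{thm}

\no We also need a standard way of pushing out finitely many points.

\begin{lem}\label{push}
Let $X\subset\C^k\setminus\ov{B^k(0;1)}$ be finite, let $L$ be compact and let $\delta>0$. There is an automorphism $\phi$ with $\phi(0)=0$, $\phi'(0)=I$, $\|\phi(z)-z\|<\delta$ on $B^k(0;1)$ and $\phi(X)\cap L=\emptyset$.
\end{lem}
\begin{proof}
Choose $t>1$ so that $X$ misses $\ov{B^k(0;t)}$. Given $x\in X$, pick a linear form $\la$ with $|\la|<1$ on $\ov{B^k(0;t)}$, $|\la(x)|>1$ and $|\la|\ne1$ on $X$, and a vector $u\ne0$ with $\la(u)=0$. The shears $z\mapsto z+\la(z)^mu$, $m\ge2$, are tangent to the identity at $0$ and converge to it on $\ov{B^k(0;t)}$. The images of $x$ tend to infinity, and those of any other $y\in X$ tend either to $y$ or to infinity. So for large $m$ the shear moves $x$ out of $L$, keeps $X$ outside $\ov{B^k(0;t)}$, and keeps $X\setminus L$ outside $L$. Repeat this for each point in turn.
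\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem 1}]
Clearly (ii) implies (iii).

\medskip\no
{\it Step 1: {\rm(i)} implies {\rm(ii)}.} Fix $T$ with $\chi_T<0$. If $\{G_n\}$ is as in (ii), then $\|G_n'(0)-A_n\|\le\ep$. The norms of products of $T$ consecutive $A_n$'s are bounded above and away from zero. Hence, for small $\ep$, the sequence $\{G_n\}$ is bounded and also has $\chi_T<0$. It is therefore enough to treat $\{F_n\}$ itself.

\medskip\no
Let $H_j=F_{jT}\circ\cdots\circ F_{(j-1)T+1}$ and $h_j=\|H_j'(0)\|$. The $F_n$ are equicontinuous at the origin, so $\Omega_{\{H_j\}}=\Omega_{\{F_n\}}$, and the $H_j$ are uniformly bounded on some ball about the origin. Since $\chi_T<0$, there is $\delta>0$ such that
\[
P_m=\prod_{j=1}^m e^{2\delta}h_j\to0 ,
\]
where $P_0=1$. By the Cauchy estimates and the uniform bound on $H_j'(0)^{-1}$, there are $r,c>0$ such that for all $j$
\begin{equation}\label{local}
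c\|z\|\le\|H_j(z)\|\le e^\delta h_j\|z\|\quad\text{on }B^k(0;r).
\end{equation}
Define
\[
Q_m=\sup_{l\ge m}P_l,\qquad r_m=r\,\frac{P_m}{Q_m}\le r,\qquad\widetilde H_m(z)=\frac{H_m(r_{m-1}z)}{r_m}.
\]
The $Q_m$ decrease to $0$. For $z\in B^k(0;1)$, (\ref{local}) gives
\[
c\,\frac{r_{m-1}}{r_m}\|z\|\le\|\widetilde H_m(z)\|\le e^{-\delta}\frac{Q_m}{Q_{m-1}}\|z\|\le e^{-\delta}\|z\| .
\]
Since $Q_{m-1}=\max\{P_{m-1},Q_m\}$ and $Q_m\ge P_m$,
\[
\frac{r_{m-1}}{r_m}=\frac{P_{m-1}}{P_m}\cdot\frac{Q_m}{Q_{m-1}}\ge\min\Big\{1,\frac{P_{m-1}}{P_m}\Big\}=\min\{1,e^{-2\delta}h_m^{-1}\},
\]
which is bounded away from zero. So $\{\widetilde H_m\}$ is uniformly attracting, and its basin is a domain biholomorphic to $\C^k$ by Theorem \ref{BV theorem}.

\medskip\no
{\it Claim:} $\Omega_{\{H_m\}}=r_0\,\Omega_{\{\widetilde H_m\}}$.

\medskip\no
We have $\widetilde H(m)(z/r_0)=H(m)(z)/r_m$. If this tends to $0$, so does $H(m)(z)$, because $r_m\le r$. Conversely, suppose $H(m)(z)\to0$. The orbit eventually stays in $B^k(0;r)$, so (\ref{local}) gives $\|H(m)(z)\|\le c_zP_m$ for some constant $c_z$. Hence $\|H(m)(z)\|/r_m\le c_zQ_m/r\to0$. This proves the claim, and with it (ii).

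\medskip\no
{\it Step 2: {\rm(iii)} implies {\rm(i)}.} Suppose $\chi\ge0$ and let $\ep>0$. We first perturb the linear parts. Fix a small $\theta\in(0,1)$ and then $T$ with $\theta(1+\theta)^T\ge2$. Put $M_j=A_{jT}\cdots A_{(j-1)T+1}$. The singular value decomposition gives unit vectors $u_j$ with $\|M_jv\|\ge\|M_j\|\,|\langle v,u_j\rangle|$ for all $v$. Set $v_0=u_1$ and define inductively
\[
v_j'=M_jv_{j-1},\qquad R_jz=z+\theta\omega_j\frac{\langle z,v_j'\rangle}{\|v_j'\|}\,u_{j+1},\qquad v_j=R_jv_j',
\]
where the unimodular number $\omega_j$ is chosen so that $|\langle v_j,u_{j+1}\rangle|\ge\theta\|v_j'\|$. Then $\|R_j-I\|=\theta$ and $\|v_m\|\ge\theta^m\prod_{j=1}^m\|M_j\|$.

\medskip\no
Let $E_n=(1+\theta)R_j\circ F_n$ if $n=jT$, and $E_n=(1+\theta)F_n$ otherwise. If $\theta$ was chosen small enough, $\|E_n-F_n\|<\ep/2$ on $B^k(0;1)$. Moreover
\begin{equation}\label{growth}
\|E(mT)'(0)\|\ge2^m\prod_{j=1}^m\|M_j\|,
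\end{equation}
and the right side is unbounded because $\chi_T\ge0$.

\medskip\no
Next we construct automorphisms $G_n$ and increasing finite sets $Z_n$ with $\|G(n)(z)\|>1$ for $z\in Z_n$. Start with $Z_0=\emptyset$. At stage $n$, use Lemma \ref{push} to choose $G_n=E_n\circ\phi_n$ so that $G_n(0)=0$, $G_n'(0)=E_n'(0)$, $\|G_n-E_n\|<\ep/2$ on $B^k(0;1)$, and $\|G(n)(z)\|>1$ for $z\in Z_{n-1}$. If there is a point $z\notin Z_{n-1}$ with
\[
\|z\|<1/(1+\#Z_{n-1})\quad\text{and}\quad\|G(n)(z)\|>1,
\]
add one such point to obtain $Z_n$. Otherwise let $Z_n=Z_{n-1}$.

\medskip\no
If only finitely many points were added, then for large $n$ the maps $G(n)$ would be bounded by $1$ on a fixed ball about the origin. This contradicts (\ref{growth}). So the added points form a sequence tending to $0$, and none of them lies in $\Omega_{\{G_n\}}$. Thus $\Omega_{\{G_n\}}$ is not open, and (iii) fails.
\end{proof}

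\begin{proof}[Proof of Theorem \ref{theorem 2}]
Every sequence drawn from $\{F,G\}$ is bounded, and $\chi\le\log\rho(A,B)$. This gives (i).

\medskip\no
For (ii), choose $T$ with $\|A^T\|,\|B^T\|\le1/e$, and let $M=\max\{1,\|A\|,\|B\|\}$. At most $s(mT)$ of the first $m$ blocks of length $T$ contain both letters. Therefore
\[
\chi_T\le-\frac1T+(1+T\log M)\limsup_{n\to\infty}\frac{s(n)}n ,
\]
and Theorem \ref{theorem 1} applies when the upper limit is small.

\medskip\no
One implication in (iii) follows from (ii). For the other, suppose $\limsup s(n)/n>0$. For $t>1$ consider the attracting linear maps
\[
F(z)=\tfrac12(z+tz_2e_1),\qquad G(z)=\tfrac12(z+tz_1e_2).
\]
The orbit of $e_1+e_2$ has non--negative coordinates. By induction, at time $n$ its first coordinate (if $f_n=F$) or its second coordinate (if $f_n=G$) is at least $2^{-n}t^{s(n)}$. For large $t$ this is unbounded, so the basin is a proper linear subspace.
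\end{proof}

\section{A pair of automorphisms and the maps it realizes at small scales}

\no Fix $k\ge2$ and $\rho\ge1$. Let $a=\rho^2$ and $b=i\beta$, where $0<\beta<(2a)^{-k}$, and put
\[
\Lambda={\rm diag}(a,\dots,a,b),\qquad\kappa=b/a,\qquad\mu=a^2/b .
\]
Then $|\kappa|<1/4$, $|\mu|>4$, $\mu^4>0$ and $\mu\kappa=a$. We choose $\beta$ so that $\theta_0=\log2/(4\log|\mu|)$ is irrational. Let
\[
W(z)=\Lambda\big(z+\ell(z)^2(e_1+e_k)\big),\quad\text{where}\quad
\ell(z)=\begin{cases}z_1-z_2&\text{if }k=2,\\ z_{k-1}&\text{if }k\ge3.\end{cases}
\]
This is an automorphism, since $\ell(e_1+e_k)=0$.

\medskip\no
Let $P$ be the cyclic permutation given by $Pe_{j+1}=e_j$ for $j<k$ and $Pe_1=e_k$. Its eigenvalues are distinct, so the unitary matrices commuting with it form a $k$--dimensional torus $\mathbb T$. Choose $C\in\mathbb T$ close to $P$, with eigenvalues $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_k}$ such that
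\begin{equation}\label{independent}
1,\theta_0,\theta_1,\dots,\theta_k\ \text{ are linearly independent over }\mathbb Q .
\end{equation}
The pair in Theorem \ref{theorem 3} is
\[
F=\tfrac12C,\qquad G=F^{-1}\circ W .
\]
Its linear parts are $A=\frac12C$ and $B=2C^{-1}\Lambda$. Note that $F\circ G=W$ and $\|F(z)\|=\|z\|/2$.

\begin{lem}\label{jsr}
If $C$ is close enough to $P$, the origin is attracting for both $F$ and $G$, and $\rho(A,B)=\rho$.
\end{lem}
\begin{proof}
Suppose first that $C=P$. Then $Be_j=2ae_{j+1}$ for $j<k$ and $Be_k=2be_1$. So $B^k=2^ka^{k-1}b\,I$, and the eigenvalues of $B$ lie in the unit disc. Also, the $k-1$ equations
\[
\pi_k(B^jv)=0,\qquad0\le j\le k-2,
\]
are independent and define the line $\C e_1$. Hence for $C$ near $P$, the map $G$ is attracting and these equations have a solution $v_1$ near $e_1$.

\medskip\no
The vectors $v_j=\rho^{1-j}B^{j-1}v_1$, $1\le j\le k$, are close to $(2\rho)^{j-1}e_j$, so they form a basis. For $j<k$ we have $ABv_j=\Lambda v_j=\rho^2v_j$, and therefore
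\[
Bv_j=\rho v_{j+1},\qquad Av_{j+1}=\rho v_j .
\]
Use the norm $|\sum x_jv_j|=\sum|x_j|$. When $C=P$,
\[
|Av_1|=\tfrac12(2\rho)^{1-k}<1,\qquad|Bv_k|=2\beta(2\rho)^{k-1}<1,
\]
and these strict inequalities persist for $C$ near $P$. So $A$ and $B$ have operator norm $\rho$, which gives $\rho(A,B)\le\rho$. Equality holds since $\rho^2$ is an eigenvalue of $AB$.
\end{proof}

\no We fix such a $C$. A {\it word} is a finite composition $w=f_n\circ\cdots\circ f_1$ with $f_j\in\{F,G\}$. Its {\it initial segments} are the maps $f_m\circ\cdots\circ f_1$, $0\le m\le n$.

\begin{defn}\label{realizable}
An automorphism $\Theta$ of $\C^k$ is {\it realizable} if for all $R,\ep>0$ there is $s_0>0$ with the following property. For each $s\in(0,s_0)$ there are a word $w$ and a number $\sigma\in(0,\ep)$ such that
\[
\|\sigma^{-1}w(sz)-\Theta(z)\|<\ep\quad\text{and}\quad\|v(sz)\|<\ep
\]
for all $\|z\|\le R$ and all initial segments $v$ of $w$.
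\end{defn}

\begin{lem}\label{basic}
Realizable automorphisms have the following properties.
\begin{enumerate}
\item[(i)] They are closed under composition and under locally uniform limits in ${\rm Aut}(\C^k)$.
\item[(ii)] They include $\Lambda$, the torus $\mathbb T$ and all non--zero scalar matrices.
\item[(iii)] Let $\Theta$ be realizable, $L$ compact and $\delta>0$. There are a word $w$ and $\sigma\in(0,\delta)$ such that $\|\sigma^{-1}w-\Theta\|_L<\delta$, and $\|v(z)\|\le\max\{\|z\|,\delta\}$ for all $z\in L$ and all initial segments $v$ of $w$.
\end{enumerate}
\end{lem}
\begin{proof}
The statement about limits is immediate. Let $\Theta_1,\Theta_2$ be realizable and let $R,\ep>0$. Put $R'=1+\sup_{\|z\|\le R}\|\Theta_1(z)\|$, and let $s_0'$ correspond to $(\Theta_2,R',\ep/2)$. Choose $\ep_1<\min\{1,\ep,s_0'\}$ so that $\Theta_2$ varies by less than $\ep/2$ between points of $\ov{B^k(0;R')}$ at distance less than $\ep_1$. For small $s$, take $w_1,\sigma_1$ for $(\Theta_1,R,\ep_1)$ at the scale $s$. Then take $w_2,\sigma_2$ for $(\Theta_2,R',\ep/2)$ at the scale $\sigma_1$. The word $w_2\circ w_1$ and the number $\sigma_2$ work for $\Theta_2\circ\Theta_1$. This proves (i).

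\medskip\no
A positive scalar $c$ is realized by the empty word with $\sigma=s/c$. The matrix $C$ is realized by $F$ with $\sigma=s/2$, and $\Lambda$ by $F\circ G$ with $\sigma=s$. By (\ref{independent}) and Kronecker's theorem, the positive powers of $C$ are dense in $\mathbb T$, which contains the unimodular scalars. So (ii) follows from (i).

\medskip\no
For (iii), choose $N$ large with $C^N$ close to $I$, and note that $F^N=2^{-N}C^N$. Follow $F^N$ by the word that Definition \ref{realizable} provides for $s=2^{-N}$, $\ep=\delta/2$ and a ball containing $L$.
\end{proof}

\no A {\it quadratic shear} is a map $z\mapsto z+\la(z)^2u$, where $\la$ is a linear form with $\la(u)=0$. Let $\T$ be the group generated by $GL_k(\C)$ and the quadratic shears. Every word belongs to $\T$.

\begin{prop}\label{main proposition}
Every element of $\T$ is realizable.
\end{prop}
\begin{proof}
{\it Step 1: Linear maps.} Let $\Gamma$ be the set of $M\in GL_k(\C)$ such that both $M$ and $M^{-1}$ are realizable. By Lemma \ref{basic}, this is a closed subgroup containing $\mathbb T$ and the scalars. Let $\Lambda_p$ be the diagonal matrix with $b$ in the $p$--th place and $a$ elsewhere. It is conjugate to $\Lambda$ by a power of $P\in\mathbb T$, so it is realizable. Since $\Lambda_1\cdots\Lambda_k$ is scalar, each $\Lambda_p$ lies in $\Gamma$.

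\medskip\no
The Lie algebra $\mathfrak h$ of $\Gamma$ is a real vector space of matrices, invariant under conjugation by $\Gamma$. It contains the matrix $J$ all of whose entries equal $i$, because $J$ is skew--Hermitian and commutes with $P$. For $p\ne q$, let $E_{pq}$ be the elementary matrix and let $D=\Lambda_q\Lambda_p^{-1}$. The diagonal entries of $D$ are $\kappa^{-1}$ in place $p$, $\kappa$ in place $q$, and $1$ elsewhere. As $\kappa^2$ is real,
\[
iE_{pq}=\lim_{n\to\infty}\kappa^{2n}D^nJD^{-n}\in\mathfrak h .
\]
Conjugation by $\Lambda_p$ multiplies $E_{pq}$ by the non--real number $\kappa$, so $\C E_{pq}\subset\mathfrak h$. The matrices $I+cE_{pq}$ generate $SL_k(\C)$. Hence $\Gamma=GL_k(\C)$.

\medskip\no
{\it Step 2: A limit of rescaled iterates of $W$.} Let
\[
\tau(y)=y+\frac{y_{k-1}^2}{\mu-1}\,e_k .
\]

\no {\it Claim:} Let $M\to\infty$, and let $t>0$ vary so that $t\mu^M\to1$. Then, locally uniformly in $y$,
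\begin{equation}\label{limit}
t^{-1}\Lambda^{-M}W^M(ty)\to\tau(y)\quad\text{and}\quad\max_{0\le m\le M}\|W^m(ty)\|\to0 .
\end{equation}

\no Put $y^{(m)}=t^{-1}\Lambda^{-m}W^m(ty)$. By the definition of $W$,
\[
y^{(m+1)}=y^{(m)}+t\,\ell(\Lambda^my^{(m)})^2\,(a^{-m}e_1+b^{-m}e_k).
\]
Now $\ell(\Lambda^my)=a^m\big(y_{k-1}+O(|\kappa|^m\|y\|)\big)$ and $\mu\kappa=a$. Hence, with an absolute implied constant,
\begin{equation}\label{recursion}
y^{(m+1)}=y^{(m)}+t\mu^m\big(y^{(m)}_{k-1}\big)^2e_k+O\big(ta^m\|y^{(m)}\|^2\big).
\end{equation}
For large $M$ we have
\[
\sum_{m<M}t|\mu|^m\le1\quad\text{and}\quad\sum_{m\le M}ta^m=O(M|\kappa|^M)\to0 .
\]
Let $\|y\|\le R$. The middle term in (\ref{recursion}) does not affect the $(k-1)$--th coordinate. So for large $M$, induction on $m\le M$ gives
\[
|y^{(m)}_{k-1}|\le R+1,\qquad\|y^{(m)}\|\le R+1+(R+1)^2 .
\]
The error terms in (\ref{recursion}) therefore add up to $o(1)$. In particular $y^{(m)}_{k-1}=y_{k-1}+o(1)$ uniformly in $m\le M$, and
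\[
y^{(M)}=y+\frac{t\mu^M-t}{\mu-1}\,y_{k-1}^2e_k+o(1)=\tau(y)+o(1).
\]
Finally $\|W^m(ty)\|\le ta^m\|y^{(m)}\|=o(1)$. This proves the claim.

\medskip\no
{\it Step 3: Shears.} Let $R,\ep>0$ and $0<s<\ep/R$. By (\ref{independent}) and Kronecker's theorem, there are integers $N\to\infty$ and $M\to\infty$, with $M$ divisible by $4$, such that
\[
C^N\to I\quad\text{and}\quad t\mu^M\to1,\quad\text{where }t=2^{-N}s .
\]
Consider the word $w_1=W^M\circ F^N$, for which $w_1(sz)=W^M(tC^Nz)$. Recall that $G\circ W^m=F^{-1}\circ W^{m+1}$. By (\ref{limit}) we can fix $N,M$ so that, for $\|z\|\le R$, every initial segment of $w_1$ maps $sz$ into $B^k(0;\ep)$ and
\[
\|t^{-1}\Lambda^{-M}w_1(sz)-\tau(z)\|<\ep/2 .
\]
The linear map $t^{-1}\Lambda^{-M}$ is realizable by Step 1. Apply Lemma \ref{basic}(iii) to it, with $L=w_1(\ov{B^k(0;sR)})$ and $\delta=\ep/2$, to get a word $w_2$ and a number $\sigma$. Then $w_2\circ w_1$ and $\sigma$ satisfy Definition \ref{realizable} for $\tau$.

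\medskip\no
Every quadratic shear other than the identity is linearly conjugate to $\tau$, and the inverse of a quadratic shear is again one. The proposition now follows from Lemma \ref{basic}(i).
\end{proof}

\section{Proof of Theorem \ref{theorem 3}}

\no We use Proposition \ref{main proposition} to separate a point outside $\Omega$ from a compact subset of $\Omega$ at a very small scale. We then iterate $W$ until the point has moved a definite distance from the origin, while the compact set is still close to it.

\medskip\no
We recall two facts from Anders\'en--Lempert theory; see \cite{An} and \cite[Sections 4.8--4.10]{Fo}.
\begin{enumerate}
\item[(A)] A divergence free vector field on $\C^k$ whose components are homogeneous polynomials of degree $m$ is a finite sum of fields $\la(z)^mu$, where $\la$ is a linear form and $\la(u)=0$.
\item[(B)] Suppose $V$ belongs to the Lie algebra generated by a family of complete holomorphic vector fields, and its flow exists up to time one on a compact set. Then near that set, the time--one map of $V$ is a uniform limit of compositions of flow maps of fields in the family.
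\end{enumerate}

\begin{lem}\label{flows}
Let $V$ be a divergence free polynomial vector field with $V(0)=0$. Near any compact set on which it is defined, the time--one map of $V$ is a uniform limit of elements of $\T$.
\end{lem}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra generated by the linear fields and the fields $\la(z)^2u$ with $\la(u)=0$. The flows of these generators lie in $\T$, and $\mathfrak g$ is invariant under $GL_k(\C)$. By (A), it contains $z_1^2\partial_1-2z_1z_2\partial_2$. Since
\[
[z_1^2\partial_1-2z_1z_2\partial_2,\;z_1^m\partial_2]=(m+2)z_1^{m+1}\partial_2 ,
\]
it contains $z_1^m\partial_2$ for all $m\ge1$, and hence all fields $\la(z)^mu$ with $\la(u)=0$. So $V\in\mathfrak g$ by (A), and (B) applies.
\end{proof}

\no The next lemma adapts a familiar consequence of \cite{FR} to the group $\T$.

\begin{lem}\label{separation}
Let $K$ be a polynomially convex compact set containing the origin, let $p\notin K$ and let $0<\eta<1$.
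\begin{enumerate}
\item[(i)] For each unit vector $e$, there is $\Theta\in\T$ with $\|\Theta\|_K<\eta$ and $\Theta(p)=e$.
\item[(ii)] If $k=2$ and $U$ is a neighbourhood of $p$, there are $\Theta\in\T$ and a holomorphic disc $\phi:\{|\zeta|\le1/2\}\to U$ such that
\[
\|\Theta\|_K<\eta\quad\text{and}\quad\Big\|\Theta(\phi(\zeta))-\frac{e_1}{1+\zeta}\Big\|<\eta\ \text{ for }|\zeta|\le1/2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose a polynomially convex compact neighbourhood $K'$ of $K$ with $p\notin K'$. For $x\notin K'$, take a polynomial $g$ with $|g|<1$ on $K'$ and $g(x)=3$, and an open ball $U_x$ about $x$ on which $|g-3|<1$. Runge's theorem in the variable $g$ gives polynomials $g_n$ that converge uniformly to $0$ on $K'$ and to $1$ on $U_x$. We may assume $g_n(0)=0$. For $u\in\C^k$, the fields
\[
V_n=\frac1{k-1}\sum_{j,l=1}^k\frac{\partial}{\partial z_l}\big(g_n(z)(u_jz_l-u_lz_j)\big)\,\partial_j
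\]
are divergence free and vanish at the origin. They converge locally uniformly to $0$ in the interior of $K'$, and to $u$ in $U_x$. Suppose the segment from $y$ to $y+u$ lies in $U_x$. Then Lemma \ref{flows} gives elements of $\T$ that converge to the identity near $K$ and to translation by $u$ near $y$.

\medskip\no
By the maximum principle, $\C^k\setminus K'$ has no bounded component. So $p$ can be joined within it to a point $q$ of arbitrarily large norm, by a polygonal path each of whose segments lies in some $U_x$. Composing, we get $\Theta_0\in\T$ that is close to the identity on $K$ and maps $p$ close to $q$. If $\|q\|$ is large, then $\|\Theta_0\|_K<\eta\|\Theta_0(p)\|$. Following $\Theta_0$ by a multiple of a unitary matrix proves (i).

\medskip\no
For (ii), take $\Theta_1\in\T$ with $\|\Theta_1\|_K<\eta/2$ and $\Theta_1(p)=e_2$. For small $d\in(0,1/2)$, the disc $\phi(\zeta)=\Theta_1^{-1}((1+d\zeta)e_2)$ lies in $U$. By Runge's theorem there is a polynomial $h$ with $h(0)=0$ and
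\[
|h(\zeta)|<\frac\eta4,\qquad\Big|h(1+d\zeta)-\frac1{1+\zeta}\Big|<\frac\eta4\qquad\text{for }|\zeta|\le1/2 .
\]
Let $\Theta_2(z)=(z_1+h(z_2),\eta z_2/4)$. Then $\Theta_2\circ\Theta_1$ satisfies both strict inequalities in (ii). By Lemma \ref{flows}, $\Theta_2$ can be replaced by a close approximation from $\T$.
\end{proof}

\begin{lem}\label{escape}
There are $r>0$ and $\sigma_0\in(0,1/4)$ such that for each $\sigma\in(0,\sigma_0)$ there is an integer $N\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] If $0<\eta\le1/50$ and $\|y\|\le\eta$, then $\|W^n(\sigma y)\|\le2a\eta$ for $0\le n\le N$.
\item[(ii)] If $(k,\rho)\ne(2,1)$ and $\|y-e_{k-1}\|\le1/4$, then $\|W^N(\sigma y)\|\ge r$.
\item[(iii)] Let $(k,\rho)=(2,1)$, and let $\psi$ be a holomorphic disc with $\|\psi(\zeta)-e_1/(1+\zeta)\|\le1/50$ for $|\zeta|\le1/2$. Then $\|W^n(\sigma\psi(\zeta))\|\ge r$ for some $n\le N$ and some $|\zeta|\le1/2$.
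\end{enumerate}
\end{lem}
\begin{proof}
Let $S_n=\sum_{0\le m<n}a^m$. Since $|\ell(z)|^2\le2\|z\|^2$, we have $\|W(z)\|\le a\|z\|(1+3\|z\|)$. For $z\ne0$, the numbers $x_m=a^{-m}\|W^m(z)\|$ thus satisfy $1/x_{m+1}\ge1/x_m-3a^m$. It follows that whenever $6S_n\|z\|\le1$,
\begin{equation}\label{W estimate}
\|W^n(z)\|\le2a^n\|z\|\quad\text{and}\quad|a^{-n}\pi_{k-1}(W^n(z))-z_{k-1}|\le8S_n\|z\|^2 .
\end{equation}
The second bound is obtained by summing $a^{-m}|\ell(W^m(z))|^2\le8a^m\|z\|^2$ over $m<n$.

\medskip\no
{\it Case 1: $a>1$.} Let $N$ be the largest integer with $\sigma S_N\le1/50$. From $a^N=1+(a-1)S_N$ and $S_{N+1}\le a^{N+1}/(a-1)$ we get
\[
\frac{a-1}{50a}\le\sigma a^N\le a .
\]
So (\ref{W estimate}) gives (i). For $y$ as in (ii), it gives
\[
\|W^N(\sigma y)\|\ge\sigma a^N\Big(\frac34-\frac8{50}\cdot\frac{25}{16}\Big)\ge\frac{a-1}{100a},
\]
and we take the last number as $r$.

\medskip\no
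{\it Case 2: $a=1$ and $k\ge3$.} Here
\[
W^n(z)=\Lambda^nz+z_{k-1}^2\big(ne_1+(b+\cdots+b^n)e_k\big).
\]
Let $N=\lfloor\sigma^{-2}\rfloor$. In (i) we get $\|W^n(\sigma y)\|\le\sigma\eta+2\eta^2\le2\eta$. In (ii), the first coordinate of $W^N(\sigma y)$ has modulus at least $9N\sigma^2/16-\sigma/4$. This exceeds $r=1/2$ when $\sigma$ is small.

\medskip\no
{\it Case 3: $a=1$ and $k=2$.} Let $N=\lfloor1/\sigma\rfloor$ and $r=1/50$. Property (i) follows from (\ref{W estimate}). Suppose that $0<|z_1|\le r$ and $|z_2|\le|z_1|/20$. Put $t=z_2/z_1$ and $h=z_1(1-t)^2$, so that $|h|\le1/40$. Then $W(z)=z_1\big(1+h,\,b(t+h)\big)$. Hence $W(z)$ again lies in the cone $\{z_1\ne0,\ |z_2|\le|z_1|/20\}$, and
\begin{equation}\label{abel}
\Big|\frac1{\pi_1(W(z))}-\frac1{z_1}+1\Big|=\Big|1-\frac{(1-t)^2}{1+h}\Big|\le\frac17 .
\end{equation}
The disc $\sigma\psi$ lies in this cone. If (iii) fails, so do its first $N$ images, and
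\[
u(\zeta)=\frac{\sigma}{\pi_1\big(W^N(\sigma\psi(\zeta))\big)}
\]
is holomorphic and has no zeros. We have $|1/\pi_1(\psi(\zeta))-(1+\zeta)|\le3/50$ and $0\le1-\sigma N<\sigma$. Summing (\ref{abel}) along the orbit therefore gives
\[
|u(\zeta)-\zeta|\le\frac17+\frac3{50}+\sigma<\frac12 .
\]
By Rouch\'e's theorem, $u$ vanishes somewhere in $\{|\zeta|<1/2\}$. This contradiction proves (iii).
\end{proof}

\no We can now construct the sequence.

\begin{proof}[Proof of Theorem \ref{theorem 3}]
The statements about the linear parts are in Lemma \ref{jsr}. Exhaust $\Omega$ by polynomially convex compact sets $K_j$, with $0\in K_1$ and $K_j\subset{\rm int}\,K_{j+1}$. Put
\[
X_j=\ov{B^k(0;j)}\setminus\Omega,\qquad\eta_j=\frac1{50aj}.
\]

\no {\it Step 1: Separating maps.} For each $j$ we fix a finite list of pairs $(\Theta,Y)$, where $\Theta\in\T$, $\|\Theta\|_{K_j}<\eta_j$ and $Y$ is compact. The list is empty if $X_j$ is empty.

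\medskip\no
If $(k,\rho)\ne(2,1)$, Lemma \ref{separation}(i) and the compactness of $X_j$ allow us to choose the list so that the sets $Y$ cover $X_j$ and
\begin{equation}\label{list 1}
\|\Theta-e_{k-1}\|_Y<1/4 .
\end{equation}
If $(k,\rho)=(2,1)$, choose finitely many points $p\in X_j$ so that the balls $B^2(p;1/j)$ cover $X_j$. For each of them, Lemma \ref{separation}(ii) gives $\Theta$ and a disc $\phi$ in $B^2(p;1/j)$ with
\begin{equation}\label{list 2}
\|\Theta(\phi(\zeta))-e_1/(1+\zeta)\|<1/50\quad\text{for }|\zeta|\le1/2 .
\end{equation}
In this case $Y$ is the image of $\phi$.

\medskip\no
{\it Step 2: The sequence.} We start with the empty word and extend it in stages $j=1,2,\dots$. Let $u$ always denote the word constructed so far. Stage $j$ begins by appending a positive power of $F$, so large that
\begin{equation}\label{small}
\|u\|_{K_j}\le1/j .
\end{equation}
We then treat the pairs $(\Theta,Y)$ of the $j$--th list one after another.

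\medskip\no
The map $\Theta\circ u^{-1}$ belongs to $\T$, so it is realizable by Proposition \ref{main proposition}. Apply Lemma \ref{basic}(iii) to it, with $L=u(K_j\cup Y)$ and $\delta<\min\{1/j,\sigma_0\}$. We get a word $w$ and $\sigma<\sigma_0$ such that
\[
\widetilde\Theta=\sigma^{-1}\,w\circ u
\]
is within $\delta$ of $\Theta$ on $K_j\cup Y$. If $\delta$ is small enough, then $\|\widetilde\Theta\|_{K_j}<\eta_j$, and $\widetilde\Theta$ satisfies (\ref{list 1}) or (\ref{list 2}) in place of $\Theta$. Append $w$, and then $W^N=(F\circ G)^N$, where $N$ is given by Lemma \ref{escape} for this $\sigma$.

\medskip\no
The bound (\ref{small}) holds after each appended letter. For the letters of $w$, this is part of Lemma \ref{basic}(iii). For those of $W^N$, Lemma \ref{escape}(i) and the identity $G\circ W^n=F^{-1}\circ W^{n+1}$ give the bound $4a\eta_j\le1/j$. So we can pass to the next pair. The stage ends when the list is exhausted. This defines a sequence $f_n\in\{F,G\}$.

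\medskip\no
{\it Step 3: The basin.} From the time (\ref{small}) is first achieved until the end of stage $j$, we have $\|f(n)\|_{K_j}\le1/j$. The power of $F$ that opens stage $j+1$ does not increase norms. Since the $K_j$ exhaust $\Omega$, it follows that $f(n)\to0$ locally uniformly on $\Omega$. Thus
\[
\Omega\subset\Omega^\circ_{\{f_n\}}\subset\Omega_{\{f_n\}} .
\]
Now let $z\notin\Omega$, so that $z\in X_j$ for all large $j$.

\medskip\no
{\it Case 1: $(k,\rho)\ne(2,1)$.} For each large $j$, the point $z$ lies in a set $Y$ of the $j$--th list. By Lemma \ref{escape}(ii), $\|f(n)(z)\|\ge r$ at some time $n$ in stage $j$. Hence $z\notin\Omega_{\{f_n\}}$, and all three sets are equal.

\medskip\no
{\it Case 2: $(k,\rho)=(2,1)$.} For each large $j$, Lemma \ref{escape}(iii) gives a point $z^{(j)}$ with $\|z^{(j)}-z\|<2/j$ and a time $n$ in stage $j$ at which $\|f(n)(z^{(j)})\|\ge r$. So $f(n)$ does not tend to $0$ uniformly on any neighbourhood of $z$. Hence $\Omega^\circ_{\{f_n\}}=\Omega$.
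\end{proof}

\begin{thebibliography}{99}

\bibitem{Survey} A. Abbondandolo, L. Arosio, J. E. Forn\ae ss, P. Majer, H. Peters, J. Raissy and L. Vivas, {\it A survey on non-autonomous basins in several complex variables}, arXiv:1311.3835.

\bibitem{An} E. Anders\'en, {\it Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. {\bf 14} (1990), 223--235.

\bibitem{AL} E. Anders\'en and L. Lempert, {\it On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. {\bf 110} (1992), 371--388.

\bibitem{BPV} S. Bera, R. Pal and K. Verma, {\it Examples of non-autonomous basins of attraction}, Illinois J. Math. {\bf 61} (2017), 531--567.

\bibitem{BV} S. Bera and K. Verma, {\it Uniform non-autonomous basins of attraction}, Invent. Math. {\bf 238} (2024), 995--1040.

\bibitem{BT} L. Boc Thaler, {\it Complex structures of non-autonomous basins}, arXiv:2610.00627.

\bibitem{Short} J. E. Forn\ae ss, {\it Short $\C^k$}, Adv. Stud. Pure Math. {\bf 42}, Math. Soc. Japan, 2004, 95--108.

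\bibitem{FSt} J. E. Forn\ae ss and B. Stens\o nes, {\it Stable manifolds of holomorphic hyperbolic maps}, Internat. J. Math. {\bf 15} (2004), 749--758.

\bibitem{Fo} F. Forstneri\v c, {\it Stein manifolds and holomorphic mappings}, second edition, Springer, Cham, 2017.

\bibitem{FR} F. Forstneri\v c and J.-P. Rosay, {\it Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. {\bf 112} (1993), 323--349.

\bibitem{Mi} V. M. Millionshchikov, {\it A proof of attainability of central exponents of linear systems}, Siberian Math. J. {\bf 10} (1969), 69--73.

\bibitem{Pe} H. Peters, {\it Perturbed basins of attraction}, Math. Ann. {\bf 337} (2007), 1--13.

\bibitem{PW} H. Peters and E. F. Wold, {\it Non-autonomous basins of attraction with $4$-dimensional boundaries}, arXiv:math/0410210.

\bibitem{RR} J.-P. Rosay and W. Rudin, {\it Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

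\bibitem{RS} G.-C. Rota and G. Strang, {\it A note on the joint spectral radius}, Indag. Math. {\bf 22} (1960), 379--381.

\bibitem{Vi} R. \`E. Vinograd, {\it On the central characteristic exponent of a system of differential equations}, Mat. Sb. {\bf 42} (1957), 207--222.

\bibitem{Wo} E. F. Wold, {\it Fatou--Bieberbach domains}, Internat. J. Math. {\bf 16} (2005), 1119--1130.

\end{thebibliography}
\end{document}
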